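\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\GF}{\textnormal{GF}}
\newcommand{\ol}{\overline}

\title{On completing three cyclic transversals by counting modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavenagh, H\"am\"al\"ainen and Nelson proved that a partial latin square of
prime order $p>7$ made up of three cyclically generated transversals can be
completed to a diagonally cyclic latin square. Their proof uses Weil's theorem
for $p\geq 191$ and a computer for the smaller primes. We give a short
elementary proof which treats all $p>7$ at once and needs neither. It shows
that, after at most two more cyclic transversals have been added, the number of
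diagonally cyclic completions is odd.
\end{abstract}

\section{Background information}\label{sec:background}

Throughout, $n$ is odd, and rows, columns and symbols belong to $\Zn$, the
integers modulo $n$. A {\em partial latin square} of order $n$ is a set of
(row, column, symbol) entries, no two of which agree in more than one position.
It is a {\em latin square} if it has $n^2$ entries. For $c,s\in\Zn$, the set
\[
T(c,s)=\{(i,c+i,s+i)\mid i\in\Zn\}
\]
is called a {\em cyclic transversal}. A latin square which is a union of cyclic
transversals is {\em diagonally cyclic}. For instance, the union of the sets
$T(c,2c)$, $c\in\mathbb{Z}_5$, is
\[
\begin{array}{|c|c|c|c|c|}
\hline 0&2&4&1&3\\
\hline 4&1&3&0&2\\
\hline 3&0&2&4&1\\
\hline 2&4&1&3&0\\
\hline 1&3&0&2&4\\
\hline
\end{array}
\]

Alspach and Heinrich~\cite{alhe} asked whether $k$ prescribed transversals can
always be completed to a latin square once the order is large in terms of $k$.
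Gr\"uttm\"uller~\cite{gr} took up the cyclic version of the question and settled
the case $k=2$. For $k=3$, Cavenagh, H\"am\"al\"ainen and Nelson~\cite{chn}
proved that a diagonally cyclic completion exists at every prime order $p>7$.
Kuhl, McGinn and Schroeder~\cite{kms} later extended this to composite orders,
in the setting of abelian groups of odd order. For sufficiently large groups,
M\"uyesser and Pokrovskiy~\cite{mp} obtained far more general completion results
by probabilistic methods.

The argument of~\cite{chn} starts from a linear square and permutes its cyclic
transversals along a coset of the $m$th powers. Weil's theorem supplies a
suitable coset when $p\geq191$. The smaller primes are checked by computer, and
$2076$ configurations, which the construction misses, are completed by a
randomised search. We know of no earlier proof for all $p>7$ that avoids these
steps.

Here we reprove the theorem of~\cite{chn} in full (Theorem~\ref{main}) by
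counting completions modulo~$2$. Section~\ref{sec:equiv} restates the problem in
terms of triples with sum zero. In Section~\ref{sec:parity} we show that the
number of completions has the same parity as the number of ways to rearrange the
prescribed triples among themselves. In Section~\ref{sec:main} we find that for
three triples the latter number is $1$ or $2$, and that when it is $2$, adding
one or two triples makes it $3$. The proof is self-contained.

The closest earlier work in method is that of Yip, Yoo and
Yu~\cite[Section~4]{yyy}, who prove that an abelian group of odd order has an odd
number of orthomorphisms preserving any given subset. We take from them the idea
of proving existence by parity, and the encoding of transversals by the
determinant of a group matrix whose entries are square-zero variables over a
field of characteristic~$2$. (Characteristic $2$ had been used for transversal
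problems before, for example in~\cite{dkss}.) Our variation is to set one
variable equal to $1$. The matrix then has an explicit inverse, and Jacobi's
classical identity turns its large minors into small ones.

\section{An equivalent problem}\label{sec:equiv}

By a {\em triple} we shall always mean an element $(x,y,z)$ of $\Zn^3$ with
$x+y+z=0$. Note that two triples which agree in two coordinates are equal.

Let $X,Y,Z\subseteq\Zn$ each have size $k$. A {\em matching} of $(X,Y,Z)$ is a
set of $k$ triples whose first coordinates run through $X$, whose second
coordinates run through $Y$, and whose third coordinates run through $Z$. We
write $m(X,Y,Z)$ for the number of matchings of $(X,Y,Z)$. A matching of
$(\Zn,\Zn,\Zn)$ is {\em perfect}. With a bar denoting the complement in $\Zn$,
each matching of $(X,Y,Z)$ lies in exactly $m(\ol X,\ol Y,\ol Z)$ perfect
matchings.

Associate with $T(c,s)$ the triple $(c,-s,s-c)$. In row $i$, this transversal
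occupies column $c+i$ with symbol $s+i$, and in column $j$ it has symbol
$j+s-c$. So a union of distinct cyclic transversals is a partial latin square
exactly when their triples form a matching, and it is a latin square exactly
when that matching is perfect. (This is the familiar correspondence with
transversals of the addition table of $\Zn$; see~\cite[Section~2]{chn}.) Our
task is therefore to extend a matching of size three to a perfect one.

We may {\em translate} a problem, by adding one fixed triple to all triples, or
{\em scale} it, by multiplying all coordinates by a unit of $\Zn$. Both
operations are invertible and send matchings to matchings, so they preserve all
the numbers above.

\section{How to count completions modulo $2$ via determinants}\label{sec:parity}

We begin with a small instance of the theorem of this section.

\begin{example}\rm
Take $n=7$, $X=Y=\{0,1\}$ and $Z=\{0,5\}$. The only matching of $(X,Y,Z)$ is
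$\{(0,0,0),(1,1,5)\}$. It has three extensions to a perfect matching, in which
$x=2,3,4,5,6$ are paired in order with
\[
y=2,3,4,5,6,\qquad y=3,5,2,6,4,\qquad\textnormal{or}\qquad y=4,2,6,3,5.
\]
So $m(X,Y,Z)=1$ and $m(\ol X,\ol Y,\ol Z)=3$ have the same parity.
\end{example}

Write $Z+Z=\{z+z'\mid z,z'\in Z\}$, where $z=z'$ is allowed.

\begin{theorem}\label{parity}
Let $n$ be odd and let $X,Y,Z\subseteq\Zn$ have the same size $k$. If
$Z+Z\neq\Zn$, then
\[
m(\ol X,\ol Y,\ol Z)\equiv m(X,Y,Z)\pmod 2.
\]
\end{theorem}

\begin{proof}
Since $n$ is odd, there is a $w$ with $2w\notin Z+Z$. After translating by
$(0,w,-w)$ we have $0\notin Z+Z$. That is, $0\notin Z$ and
$Z\cap(-Z)=\emptyset$.

We work in the commutative ring generated over $\GF(2)$ by variables $t_g$, one
for each non-zero $g\in\Zn$, subject to $t_g^2=0$. We also put $t_0=1$. The
monomials $t_S=\prod_{g\in S}t_g$, for $S\subseteq\Zn\setminus\{0\}$, form a
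basis, and $[t_S]f$ denotes the coefficient of $t_S$ in $f$. Signs play no role
in determinants over this ring. Define matrices $M$ and $N$, indexed by $\Zn$, by
\[
M_{x,y}=t_{-x-y},\qquad N_{y,x}=t_{x+y},
\]
and let $\Delta=\det M$. We write $M[I,J]$ for the submatrix with rows $I$ and
columns $J$.

\medskip\noindent{\em Step 1: complementary minors.}
The $(x,x')$ entry of $MN$ is $\sum_{g+h=x'-x}t_gt_h$. The terms with $g\neq h$
cancel in pairs. What remains is $t_g^2$ with $2g=x'-x$, which is $1$ if $x=x'$
and $0$ otherwise. Thus $N=M^{-1}$. Jacobi's identity now gives, for any
$I,J\subseteq\Zn$ of equal size,
\begin{equation}\label{jacobi}
\det M[\ol I,\ol J]=\Delta\cdot\det N[J,I].
\end{equation}
To verify this directly, take determinants in
\[
\begin{pmatrix}M[\ol I,\ol J]&M[\ol I,J]\\ M[I,\ol J]&M[I,J]\end{pmatrix}
\begin{pmatrix}\mathrm{Id}&N[\ol J,I]\\ 0&N[J,I]\end{pmatrix}
=
\begin{pmatrix}M[\ol I,\ol J]&0\\ M[I,\ol J]&\mathrm{Id}\end{pmatrix}.
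\]

\medskip\noindent{\em Step 2: the coefficients of $\Delta$.}
We claim that
\begin{equation}\label{delta}
[t_S]\Delta=
\begin{cases}
1&\textnormal{if $S=-S$;}\\
0&\textnormal{otherwise.}
\end{cases}
\end{equation}
This holds for $S=\emptyset$, as $M$ has exactly one entry $t_0$ in each row and
column. Otherwise choose $g\in S$. A term in the expansion of $\Delta$ which
equals $t_S$ uses exactly one of the $n$ cells $(x,y)$ of $M$ containing $t_g$.
By~\eqref{jacobi} with $I=\{x\}$ and $J=\{y\}$, the minor complementary to each
such cell is $t_{-g}\Delta$. Hence
\[
[t_S]\Delta=n\cdot[t_{S\setminus\{g\}}](t_{-g}\Delta).
\]
As $n$ is odd, this is $0$ if $-g\notin S$, and is
$[t_{S\setminus\{g,-g\}}]\Delta$ if $-g\in S$. The claim follows by induction on
$|S|$.

\medskip\noindent{\em Step 3: comparing coefficients.}
Let $S=\ol Z\setminus\{0\}$ and $D=\det N[Y,X]$. We compare the coefficients of
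$t_S$ on the two sides of the identity $\det M[\ol X,\ol Y]=\Delta D$.

On the left, each bijection $\pi:\ol X\to\ol Y$ contributes
$\prod_x t_{-x-\pi(x)}$, a product of $|S|+1$ factors. This equals $t_S$ exactly
when the values $-x-\pi(x)$ run through $S\cup\{0\}=\ol Z$. So the coefficient is
$m(\ol X,\ol Y,\ol Z)$ modulo~$2$.

On the right, the coefficient is
$\sum_{U\subseteq S}[t_{S\setminus U}]\Delta\cdot[t_U]D$. In a non-zero summand
we have $|U|\leq k$, because $D$ is a $k\times k$ determinant, and $S\setminus U$
is closed under negation, by~\eqref{delta}. But each of the $k$ elements of $-Z$
lies in $S$, while its negative does not. This forces $U=-Z$. For this $U$, the
set $S\setminus U$ is the complement of $\{0\}\cup Z\cup(-Z)$, so it is indeed
closed under negation. The coefficient is therefore $[t_{-Z}]D$. Modulo $2$, this
counts the bijections $\pi:X\to Y$ for which $x+\pi(x)$ runs through $-Z$, and
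their number is $m(X,Y,Z)$.
\end{proof}

Since an odd number is not zero, we obtain a test for completability.

\begin{corollary}\label{test}
Let $n$ be odd. If $m(X,Y,Z)$ is odd and $|Z+Z|<n$, then every matching of
$(X,Y,Z)$ extends to a perfect matching.
\end{corollary}

\section{Completing three cyclic transversals}\label{sec:main}

From now on the order is a prime $p$. We first determine when
Corollary~\ref{test} can fail to apply because $m(X,Y,Z)$ is even.

\begin{lemma}\label{three}
Let $p>3$ be prime, and let $X,Y,Z\subseteq\mathbb{Z}_p$ be sets of size three
with $m(X,Y,Z)>1$. Then $m(X,Y,Z)=2$ and, after a translation,
$X=Y=Z=\{a,b,c\}$ with $a+b+c=0$.
\end{lemma}

\begin{proof}
Let $Q=\{(x_i,y_i,z_i)\mid i\in\mathbb{Z}_3\}$ be one matching and let $Q'$ be
another. A triple of $Q'\setminus Q$ cannot agree with a triple of $Q$ in two
coordinates, so it takes one coordinate from each triple of $Q$. It follows that
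no triple of $Q$ lies in $Q'$. So each triple of $Q'$ is $(x_i,y_j,z_l)$ with
$i,j,l$ distinct, and $i\mapsto j$ is a permutation of $\mathbb{Z}_3$ without
fixed points. Hence $Q'$ is one of
\[
Q_+=\{(x_i,y_{i+1},z_{i+2})\mid i\in\mathbb{Z}_3\},\qquad
Q_-=\{(x_i,y_{i+2},z_{i+1})\mid i\in\mathbb{Z}_3\}.
\]
Negating the subscripts if necessary, we may suppose that $Q'=Q_+$.

The triples of $Q$ and $Q_+$ containing $z_i$ give $x_i+y_i=x_{i+1}+y_{i+2}$,
that is, $y_i-x_{i+1}=y_{i+2}-x_{i+3}$. So $y_i-x_{i+1}$ does not depend on $i$.
As $p\neq3$, we can translate so that $x_0+x_1+x_2=0$ and $y_i=x_{i+1}$ for all
$i$. Then $z_i=x_{i+2}$, and so $X=Y=Z$. Finally, $Q_-$ now consists of the
elements $(x_i,x_i,x_i)$, at most one of which has sum zero. Thus $Q$ and $Q_+$
are the only matchings.
\end{proof}

We are ready to prove the theorem of~\cite{chn}.

\begin{theorem}\label{main}
Let $p>7$ be prime, and suppose that
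\[
P=T(c,s)\cup T(c',s')\cup T(c'',s'')
\]
is a partial latin square of order $p$, where $c,c',c''$ are distinct and
$s,s',s''$ are distinct. Then $P$ is contained in a diagonally cyclic latin
square of order $p$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:equiv}, $P$ corresponds to a matching $Q$ of some $(X,Y,Z)$
with $|Z|=3$, and we must extend $Q$ to a perfect matching. If $m(X,Y,Z)=1$, then
Corollary~\ref{test} does this, because $|Z+Z|\leq6<p$.

Otherwise, by Lemma~\ref{three}, we may assume that $X=Y=Z=A$, where $A$ consists
of three elements with sum zero and $m(A,A,A)=2$. We shall enlarge $Q$ to a
matching of some $(X',Y',Z')$ with
\[
m(X',Y',Z')=3\qquad\textnormal{and}\qquad |Z'+Z'|\leq10.
\]
Since $p\geq11$, Corollary~\ref{test} will then finish the proof.

\medskip\noindent{\em Case 1: $0\notin A$.}
Write $A=\{u,v,w\}$. Then $-2u\notin A$, since $-2u=u$, $-2u=v$ and $-2u=w$ would
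give $u=0$, $u=w$ and $u=v$, respectively. The sum of two distinct elements of
$A$ lies in $-A$, so it is not $2u$. Hence $u+u$ is the only way to write $2u$ as
a sum of two elements of $A$. The same remarks apply to $v$ and $w$.

Add the triple $q=(-2u,-2v,-2w)$ to $Q$, so that
\[
X'=A\cup\{-2u\},\qquad Y'=A\cup\{-2v\},\qquad Z'=A\cup\{-2w\}.
\]
Exactly $m(A,A,A)=2$ matchings of $(X',Y',Z')$ contain $q$. In any other
matching, no triple agrees with $q$ in two coordinates. So the triple with first
coordinate $-2u$ has its other coordinates in $A$, and must be $(-2u,u,u)$. In
the same way $(v,-2v,v)$ and $(w,w,-2w)$ are forced. The unused coordinates form
$(u,v,w)$, which has sum zero. Thus $m(X',Y',Z')=3$. Also $|Z'+Z'|\leq10$,
because $|Z'|=4$.

\medskip\noindent{\em Case 2: $0\in A$.}
Here $A=\{0,\pm d\}$ with $d\neq0$, and by scaling we may take $A=\{0,\pm2\}$.
Add the triples $(4,-3,-1)$ and $(-4,3,1)$ to $Q$, so that
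\[
X'=\{0,\pm2,\pm4\},\qquad Y'=\{0,\pm2,\pm3\},\qquad Z'=\{0,\pm1,\pm2\}.
\]
Each of these sets has five elements modulo $p$, and $|Z'+Z'|=9$. A sum of one
listed integer from each set has absolute value at most $9<p$, so it vanishes
modulo $p$ only if it vanishes in $\mathbb{Z}$. The integers in $X'$ are all
even, so every matching pairs the values $y=\pm3$ with the values $z=\pm1$. There
are two ways to do this.
\begin{itemize}
\item The triples $(4,-3,-1)$ and $(-4,3,1)$ leave $(A,A,A)$, which has two
matchings.
\item The triples $(2,-3,1)$ and $(-2,3,-1)$ leave $(\{0,\pm4\},A,A)$, whose only
matching is $\{(4,-2,-2),(0,0,0),(-4,2,2)\}$.
\end{itemize}
Again $m(X',Y',Z')=3$.
\end{proof}

\section{Case $p=7$}

Gr\"uttm\"uller~\cite{gr} showed that the conclusion of Theorem~\ref{main} can
fail at order $7$. The configuration of Case~2 gives an example. Modulo $7$, the
matching $\{(0,1,6),(1,6,0),(6,0,1)\}$ leaves the set $\{2,3,4,5\}$ in each
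coordinate. The only triples available are the rearrangements of $(2,2,3)$ and
$(4,5,5)$, and each of them contains $2$ an even number of times. A completion
would have to use $2$ exactly three times, so there is none.

\begin{thebibliography}{9}

\bibitem{alhe}
Brian Alspach and Katherine Heinrich.
\newblock Matching designs.
\newblock {\em Australas. J. Combin.}, 2:39--55, 1990.

\bibitem{chn}
Nicholas~J. Cavenagh, Carlo H\"am\"al\"ainen, and Adrian~M. Nelson.
\newblock On completing three cyclic transversals to a latin square.
\newblock arXiv:0712.0233, 2007.

\bibitem{dkss}
Samit Dasgupta, Gyula K\'arolyi, Oriol Serra, and Bal\'azs Szegedy.
\newblock Transversals of additive {L}atin squares.
\newblock {\em Israel J. Math.}, 126:17--28, 2001.

\bibitem{gr}
Martin Gr\"uttm\"uller.
\newblock Completing partial {L}atin squares with two cyclically generated
  prescribed diagonals.
\newblock {\em J. Combin. Theory Ser. A}, 103(2):349--362, 2003.

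\bibitem{kms}
Jaromy Kuhl, Donald McGinn, and Michael~William Schroeder.
\newblock Completing partial transversals of {C}ayley tables of {A}belian groups.
\newblock {\em Electron. J. Combin.}, 28(3):P3.60, 2021.

\bibitem{mp}
Alp M\"uyesser and Alexey Pokrovskiy.
\newblock A random {H}all--{P}aige conjecture.
\newblock arXiv:2204.09666, 2022.

\bibitem{yyy}
Chi~Hoi Yip, Semin Yoo, and Shikang Yu.
\newblock Paley-type matrices and $1$-factorizations of complete graphs.
\newblock arXiv:2601.12250, 2026.

\end{thebibliography}

\end{document}
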